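\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\rpart}{Re}

\begin{document}

\title{Orbit bifurcations and the length-scales of wavefunction autocorrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"acker, Keating \& Prado (2002) argued that a bifurcating periodic orbit gives the energy-averaged autocorrelation of quantum eigenfunctions a length-scale $\hbar^{1-\alpha}$, where $\alpha$ is the scar amplitude exponent. We determine the semiclassical limit of this autocorrelation, with proofs, for every isolated degenerate orbit of an analytic system with two degrees of freedom, whatever its codimension and orientation. There are two possibilities. Either there is a single length-scale, which is generically $\hbar^{1-\omega}$, where $\omega$ is the scar \emph{width} exponent; or there is none, and the normalized correlation at separation $\hbar^\tau$ tends to a continuous, piecewise linear function of $\tau$. The second possibility occurs already in codimension two. For a wide class of bifurcations in any number of degrees of freedom we obtain a piecewise polynomial law in terms of classical volumes. In the perturbed cat maps used to illustrate the earlier rule, the length-scales are $\hbar^{2/3}$ and $\hbar^{3/4}$, rather than $\hbar^{1/2}$.
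\end{abstract}

\section{Introduction}

In the random wave model (Berry 1977), chaotic eigenfunctions are correlated over distances of the order of $\hbar$. Periodic orbits, which scar the eigenfunctions (Heller 1984), add correlations of longer range. Our aim is to find that range when the orbit is bifurcating.

For unstable orbits the answer is contained in the theories of Bogomolny (1988) and Berry (1989); see also Li \& Rouben (2001). The action is quadratic near the orbit, and the length-scale is $\hbar^{1/2}$.

At a bifurcation the quadratic form degenerates. By rescaling normal forms, Keating \& Prado (2001) found scars of amplitude $\hbar^\alpha$ and width $\hbar^\omega$. B\"acker, Keating \& Prado (2002), henceforth BKP, applied the same method to the autocorrelation function. They concluded that its length-scale is $\hbar^{1-\alpha}$, so that it is governed by the amplitude exponent and not by the width exponent. We know of no later refinement of this rule. Its derivation requires a normal form with a single scaling, and it identifies the physical momentum with the momentum in the normal form.

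We here remove both restrictions. Our main result is that in two degrees of freedom every isolated degenerate orbit is of one of two kinds. For the first kind there is a limiting profile, on the length-scale $\hbar^\lambda$ with
\begin{equation}
\lambda=1-\min(\alpha,j\omega),
\label{main}
\end{equation}
where the integer $j$ is the order of contact between the most degenerate direction and the line of constant momentum. Generically $j=1$, and then $\lambda=1-\omega$. For the second kind, the correlation decays gradually across a whole interval of exponents. For example, at the codimension-two period-quadrupling bifurcation its normalized value at separation $\hbar^\tau$ tends to $12\tau-9$ for $3/4\le\tau\le5/6$. This is a case of a law which we prove in any dimension: the correlation at separation $L$ measures the fraction of the region of stationary action in which the momentum is within $\hbar/L$ of that on the orbit.

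The tools come from the theory of oscillatory integrals. At zero separation the asymptotics is known (Varchenko 1976; Arnold \emph{et al.} 1988; Greenblatt 2009), and we use Greenblatt's coordinates. Scaling of quasi-homogeneous phases goes back to Duistermaat (1974) and others, and our dyadic estimates are of the kind used by Ikromov \& M\"uller (2011) to bound linearly perturbed integrals. Volume asymptotics governed by the simplices of a resolution appear in Chambert-Loir \& Tschinkel (2010) and Boucksom \& Jonsson (2017). What we add is the limit when the separation and $\hbar$ vanish together, and the resulting classification.

Like BKP, we consider the contribution of one orbit to an average over many states, at a fixed position along the orbit. We make no claim about individual eigenfunctions.

\section{Autocorrelation Formulae}

We first reduce the contribution of an orbit to an oscillatory integral. We then evaluate this in two regimes, and show that in two degrees of freedom there are no others.

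\subsection{Reduction to the degenerate directions}

Let $U$ quantize an analytic canonical map $P$ with positions $y\in\mathbb R^d$, and let $U\psi_n=e^{i\theta_n}\psi_n$. Take a spectral window $\rho(\theta)=\sum_r\rho_re^{ir\theta}$ with finitely many terms, a smooth averaging weight $\chi$ and a unit vector ${\bf e}$. The averaged autocorrelation function is
\begin{align}
C(L)&=\sum_n\rho(\theta_n-\theta)\int\psi_n(y+L{\bf e})\psi_n^*(y)\chi(y)\,dy\nonumber\\
&=\sum_r\rho_re^{-ir\theta}\int U^r(y+L{\bf e},y)\chi(y)\,dy .
\end{align}
For small $L$, a term with $r\neq0$ comes from the fixed points of $P^r$. Near one of these, $(y_0,p_0)$, the kernel has the form
\begin{equation}
\hbar^{-(d+d')/2}\int e^{i\varphi(y',y,\eta)/\hbar}A(y',y,\eta;\hbar)\,d^{d'}\eta .
\label{kernel}
\end{equation}
Here $\varphi$ is an analytic nondegenerate phase function, generating $P^r$ through $\partial_\eta\varphi=0$, $p'=\partial_{y'}\varphi$, $p=-\partial_y\varphi$. The amplitude $A$ is smooth and has an expansion in $\hbar$ with nonzero leading term (Zworski 2012).

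The representation (\ref{kernel}) is our only quantum-mechanical input. It includes the mixed representation of Ozorio de Almeida \& Hannay (1987) used by BKP. For a flow with $d+1$ degrees of freedom it is, up to a prefactor, the standard semiclassical form of the smoothed Green function on a surface of section, $P$ being the Poincar\'e map (Bogomolny 1992). Thus two degrees of freedom correspond to $d=1$.

Let ${\bf M}$ be the linearization of $P^r$ at the fixed point. We assume that $\chi(y_0)\ne0$, that the point is isolated among the real fixed points of $P^r$, and that it is degenerate:
\[
k=\dim\ker({\bf M}-{\bf I})\ge1 .
\]
Isolation holds at every bifurcation of finite multiplicity.

The critical points of $\varphi(y,y,\eta)$ are the fixed points. A variation is in the kernel of the Hessian exactly when it preserves $\partial_\eta\varphi=0$ and $p'=p$, so this kernel is identified with $\ker({\bf M}-{\bf I})$. Let $x\in\mathbb R^k$ be linear coordinates along it. Stationary phase in the other variables, with $x$ and $L$ as parameters (H\"ormander 1983, Theorem 7.7.6), gives the contribution of the orbit as
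\[
\hbar^{-k/2}e^{i(S_0+Lp_0\cdot{\bf e})/\hbar}J(L)+O(\hbar^\infty),
\]
where $S_0$ is its action and
\begin{equation}
J(L)=\int\exp\left\{\frac i\hbar\left[f(x)+Lg(x)+L^2g_2(x,L)\right]\right\}B(x,L;\hbar)\,d^kx .
\label{J}
\end{equation}
The functions $f,g,g_2$ are analytic, and $f=O(|x|^3)$ has an isolated critical point at $0$. The amplitude $B$ has bounded derivatives in $(x,L)$ and tends to some $B_0\ne0$ as $(x,L,\hbar)\to0$. Its support may be taken as small as we like, at a cost $O(\hbar^\infty)$.

The function $g$ is ${\bf e}\cdot(\partial_{y'}\varphi-p_0)$, evaluated at $L=0$ at the stationary values of the eliminated variables. These values are $O(|x|^2)$. Hence $g(0)=0$ and
\begin{equation}
dg(\delta y,\delta p)={\bf e}\cdot\delta p\qquad\mbox{for }(\delta y,\delta p)\in\ker({\bf M}-{\bf I}).
\label{dg}
\end{equation}

We study the envelope $R(L)=J(L)/J(0)$. We say that the \emph{length-scale is $\hbar^\lambda$} if $R(s\hbar^\lambda)$ converges, locally uniformly in $s$, to a non-constant function. At most one $\lambda$ can have this property.

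We use three standard facts (Stein 1993, Chapter VIII; Carbery \emph{et al.} 1999). In the first two, the real phase $\Theta$ and the compactly supported amplitude range over sets that are bounded in $C^\infty$ on a fixed cube. Throughout, $\zeta$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\begin{itemize}
\item[(i)] If $|\nabla\Theta|$ is bounded below, the integral of $e^{iT\Theta}$ against the amplitude is $O(T^{-\infty})$.
\item[(ii)] If at each point some directional derivative of $\Theta$ of order between $1$ and $n$ is bounded below, the integral is $O(T^{-1/n})$, and $\{|\Theta|<\epsilon\}$ has measure $O(\epsilon^{1/n})$ (van der Corput).
\item[(iii)] For $c>0$ and $q\neq0$,
\[
\lim_{T\to\infty}\int_0^\infty e^{iqt}t^{c-1}\zeta(t/T)\,dt=\Gamma(c)|q|^{-c}e^{i\pi c\sgn(q)/2}.
\]
The integral is $O(|q|^{-c})$ uniformly in $T$. This bound persists on inserting a factor all of whose derivatives $(t\partial_t)^n$ are bounded, as follows by applying (i) on dyadic intervals.
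\end{itemize}

\subsection{A single length-scale}

Given positive weights $\omega_1,\dots,\omega_k$, put
\[
D_tx=(t^{\omega_1}x_1,\dots,t^{\omega_k}x_k),\qquad c=\omega_1+\dots+\omega_k .
\]
Suppose that, in some smooth coordinates,
\[
t^{-1}f(D_tx)\to f_0(x),\qquad t^{-w}g(D_tx)\to g_0(x)\qquad(t\to0),
\]
where $f_0$ and $g_0$ are nonzero polynomials. We put $w=\infty$ if $g\equiv0$, absorb the Jacobian of the coordinates into $B$, and write $\gamma=g_2(0,0)$.

\begin{theorem}\label{t1}
Suppose that $f_0$ vanishes to order less than $1/c$ at each of its real zeros $x\neq0$. Let $\lambda=1-\min(w,\frac12)$ and
\[
G(s)=\int e^{i(f_0(x)+sg_0(x))}\,d^kx .
\]
Then $J(0)\sim B_0G(0)\hbar^c$ with $G(0)\neq0$, and, locally uniformly in $s$,
\begin{equation}
R(s\hbar^\lambda)\to
\begin{cases}
G(s)/G(0),&w<1/2,\\
e^{i\gamma s^2}G(s)/G(0),&w=1/2,\\
e^{i\gamma s^2},&w>1/2.
\end{cases}
\label{profile}
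\end{equation}
For $w\le1/2$, $G$ is not constant. In particular, if $w<1/2$ the length-scale is $\hbar^{1-w}$.
\end{theorem}

\begin{proof}
Choose $\varrho(x)$, smooth and positive for $x\neq0$, with $\varrho(D_tx)=t\varrho(x)$. The integral $G$ is understood as the limit with the cutoff $\zeta(2^{-j}\varrho)$, $j\to\infty$.

Split (\ref{J}) smoothly into the core $\varrho\le2\hbar$ and the shells $\varrho\asymp t=2^j\hbar$, $j\geq1$. Since $L^2/\hbar$ is bounded, the factor $e^{iL^2g_2/\hbar}$ can be included in the amplitude. In the $j$th shell put $x=D_t\tilde x$. This gives $\hbar^c2^{jc}$ times an integral over a fixed shell, with phase $2^j\Theta$, where
\[
\Theta=t^{-1}f(D_t\tilde x)+s\,2^{-j\lambda}\,t^{\lambda-1}g(D_t\tilde x).
\]
Because $1-\lambda\le w$, the last term is $O(2^{-j\lambda})$ in every $C^n$ norm. So $\Theta$ is as close to $f_0$ as we wish, if the support of $B$ is small and $j$ is large.

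Where $\nabla f_0\neq0$ we apply (i). Where $\nabla f_0=0$, Euler's relation gives $f_0=0$, and (ii) applies with some $n<1/c$. The $j$th shell therefore contributes $O(\hbar^c2^{-j(\delta-c)})$ for some $\delta>c$, uniformly in $\hbar$ and in bounded $s$. The same bound shows that $G$ converges when $w\le1/2$ or $s=0$. After division by $\hbar^c$, the core and each fixed shell converge as $\hbar\to0$. Dominated convergence now gives the stated limits, provided that $G(0)\neq0$.

To check this, write $x=D_t\hat x$ with $\varrho(\hat x)=1$, so that $dx=t^{c-1}dt\,d\sigma(\hat x)$ for a smooth positive measure $\sigma$. By (ii), $|f_0|^{-c}$ is $\sigma$-integrable. By (iii),
\[
G(0)=\Gamma(c)\int|f_0|^{-c}e^{i\pi c\sgn(f_0)/2}\,d\sigma .
\]
If $c<1$, this has positive real part. If $c\geq1$, then $k\geq2$ and the hypothesis forces $f_0$ to have one sign. In both cases $G(0)\neq0$.

Finally, let $\phi\in C_c^\infty(\mathbb R)$ have integral $1$, and put $\hat\phi(u)=\int\phi(s)e^{isu}ds$. Then
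\[
\int\phi(s)G(Ts)\,ds=\int d\sigma\int_0^\infty e^{itf_0(\hat x)}\,\hat\phi\big(Tt^wg_0(\hat x)\big)\,t^{c-1}dt .
\]
The inner integral is $O(|f_0|^{-c})$ by (iii), and it tends to zero as $T\to\infty$ wherever $g_0\neq0$. So the averages of $G$ tend to zero, and $G$ is not constant.
\end{proof}

\subsection{A continuum of length-scales}

We now drop the assumption that the germ has a scaling. Let $c$ be the supremum of the $s$ for which $|f|^{-s}$ is integrable near $0$, and put $\Lambda=\ln(1/\hbar)$. Volumes refer to a small fixed ball about $0$.

\begin{theorem}\label{t2}
Suppose that $g\not\equiv0$, and that either $c<1$ or $f$ has a strict extremum at $0$. There is an integer $m$, $1\le m\le k$, such that the limits
\begin{equation}
V_\pm(u)=\lim_{\hbar\to0}\frac{\vol\{x:\ 0<\pm f(x)<\hbar,\ |g(x)|<\hbar^u\}}{\hbar^c\Lambda^{m-1}}
\label{V}
\end{equation}
exist for all $u\ge0$, apart from finitely many jump points. They are piecewise polynomials of degree at most $m-1$, with rational break points. The combination
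\[
{\cal V}(u)=e^{i\pi c/2}V_+(u)+e^{-i\pi c/2}V_-(u)
\]
satisfies ${\cal V}(0)\ne0$, and $J(0)\sim B_0\Gamma(1+c){\cal V}(0)\hbar^c\Lambda^{m-1}$.

Let $1/2<\tau<1$, where $1-\tau$ is not a jump point. For every $\phi\in C_c^\infty(\mathbb R)$ with integral $1$,
\begin{equation}
\int\phi(s)R(s\hbar^\tau)\,ds\to\frac{{\cal V}(1-\tau)}{{\cal V}(0)} .
\label{law}
\end{equation}
If $c<1/2$, or if $c=1/2$ and $V_\pm$ have no jumps, then no smoothing is needed: $R(s\hbar^\tau)$ has this limit for every $s\neq0$.
\end{theorem}

\begin{proof}
\emph{Resolution.} Apply Hironaka's theorem to $fg$ (Hironaka 1964; Atiyah 1970). It gives a proper analytic map $v\mapsto x$ from a manifold onto a neighbourhood of $0$, which is a diffeomorphism outside a null set. Near each point over $0$ there are coordinates in which
\[
f=\pm v^a,\qquad g=v^b\,e_1(v),\qquad dx=\prod_i|v_i|^{n_i-1}\,e_2(v)\,dv .
\]
Here $a,b$ are nonzero multi-indices, $n_i\geq1$, and $e_1,e_2$ are analytic and do not vanish. The nonvanishing factor in $f$ has been absorbed into one coordinate. Take finitely many small charts of this kind, with $|v_i|<1$, and a nonnegative partition of unity that is positive at their centres.

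Then $c$ is the least of the ratios $n_i/a_i$. In each chart let $I=\{i:n_i=ca_i\}$, and let $m$ be the largest value of $|I|$.

If $i\in I$, the hyperplane $v_i=0$ is mapped to $x=0$. Otherwise a point of it would be mapped to a zero $x\neq0$ of $f$, which is impossible for a strict extremum. If instead $c<1$, then $|f|^{-c}$ is integrable near this $x$, because $\nabla f(x)\neq0$, whereas its pull-back contains the factor $|v_i|^{-1}$. In particular, $b_i>0$ for $i\in I$.

\emph{Dyadic estimates.} Since $L^2/\hbar\to0$, we again put $e^{iL^2g_2/\hbar}$ in the amplitude. The phase is $X+Y$, with $X=f/\hbar$ and $Y=Lg/\hbar$. Split each chart smoothly into cells $|v_i|\asymp2^{-j_i}$, where $j\in\mathbb N^k$. On such a cell
\[
|X|\asymp X_j=2^{-a\cdot j}/\hbar,\qquad |Y|\asymp Y_j=|L|2^{-b\cdot j}/\hbar ,
\]
and the volume is of order $2^{-n\cdot j}$. We aim to bound the integral over the cell by a constant times
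\begin{equation}
2^{-n\cdot j}(1+X_j+Y_j)^{-\delta}=\hbar^c\,2^{-(n-ca)\cdot j}\,X_j^c\,(1+X_j+Y_j)^{-\delta}
\label{cell}
\end{equation}
with $\delta>c$.

In the variables $\ln|v_i|$ the cells are cubes of fixed size. Writing $\partial_i=v_i\,\partial/\partial v_i$, we have
\[
\partial_iX=a_iX,\qquad \partial_iY=(b_i+\epsilon_i)Y,\qquad \partial_i^2Y=(b_i^2+\epsilon_i')Y,
\]
where $\epsilon_i,\epsilon_i'$ are as small as we wish in a small chart.

If $a$ and $b$ are not proportional, then $|\nabla(X+Y)|\gtrsim X_j+Y_j$, and (i) gives (\ref{cell}) for every $\delta$. If $b=\vartheta a$, the same is true unless $X_j\asymp Y_j$; call the cells with $b=\vartheta a$ and $X_j\asymp Y_j$ \emph{resonant}. There are none if $\vartheta=1$, because then $Y/X=O(L)$. If $\vartheta\neq1$, choose $i$ with $a_i>0$. As $\vartheta\neq\vartheta^2$,
\[
|\partial_i(X+Y)|+|\partial_i^2(X+Y)|\gtrsim X_j+Y_j ,
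\]
and (ii) gives (\ref{cell}) with $\delta=1/2$. This suffices if $c<1/2$. The resonant cells for $c=1/2$ are treated at the end.

For the smoothed function in (\ref{law}), define $Y$ with $L=\hbar^\tau$ and do the $s$-integral first. This produces an amplitude which, with all its derivatives $\partial_i$, is $O((1+Y_j)^{-\infty})$. Applying (i) to the phase $X$ alone then gives (\ref{cell}) for every $\delta$, in every cell. The same holds for $J(0)$, with $Y=0$.

\emph{Summation.} The factor $2^{-(n-ca)\cdot j}$ is summable over the $j_i$ with $i\notin I$. If $I$ is not empty, the equation $\sum_{i\in I}a_ij_i=q$ has $O((1+q)^{|I|-1})$ solutions, and $q\lesssim\Lambda+|\ln X_j|$. Also $X_j^c(1+X_j)^{-\delta}$ decays exponentially in $|\ln X_j|$. So a chart contributes $O(\hbar^c\Lambda^{|I|-1})$. If $I$ is empty it contributes $o(\hbar^c)$, by dominated convergence. Only charts with $|I|=m$ matter.

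Now insert the cutoff $\zeta(|X|/T)\zeta(|Y|/T)$. Its derivatives $\partial_i$ are bounded uniformly in $T$, so (\ref{cell}) also holds for the part removed. That part involves only cells with $X_j+Y_j\gtrsim T$. It is therefore $O(T^{-(\delta-c)/2}\hbar^c\Lambda^{m-1})$, and we may let $\hbar\to0$ first and $T\to\infty$ afterwards.

\emph{The limit.} Take a chart with $I=\{1,\dots,m\}$, and one orthant in it. Put $|v_i|^{a_i}=\hbar^{t_i}$ for $i\le m$, and use $z=|X|$ in place of $t_m$. Then
\[
dx=\frac{\hbar^c\Lambda^{m-1}}{a_1\cdots a_m}\;z^{c-1}dz\;dt_1\cdots dt_{m-1}\;e_2(v)\prod_{i>m}|v_i|^{n_i-ca_i-1}dv_i .
\]
For $\Lambda\ge1$ the range of integration lies in $z\le2T$, $0\le t_i\le1+|\ln z|$, so dominated convergence applies.

For fixed $z$ and $v_{m+1},\dots,v_k$, the range of $t$ tends to the simplex $\Sigma=\{t_i\geq0,\ \sum t_i=1\}$. At its interior points $v_1,\dots,v_m\to0$, so that $x\to0$, and
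\[
|Y|=\hbar^{\tau-1+W(t)+o(1)},\qquad W(t)=\sum_{i\le m}t_i\,b_i/a_i .
\]
Thus $e^{iY}\zeta(|Y|/T)$, or its smoothed version, tends to $1$ if $W(t)>1-\tau$ and to $0$ if $W(t)<1-\tau$. After division by $\hbar^c\Lambda^{m-1}$, the orthant contributes
\[
B_0\,\mu\,\big|\{t\in\Sigma:W(t)>1-\tau\}\big|\int_0^\infty e^{\pm iz}\zeta(z/T)z^{c-1}dz .
\]
Here $\pm$ is the sign of $f$, and $\mu>0$ is independent of $\tau$ and $T$. For $m=1$, $\Sigma$ is a point of mass one. By (iii), the last integral tends to $\Gamma(c)e^{\pm i\pi c/2}$.

The same count of cells and change of variables, applied to the set in (\ref{V}), give
\begin{equation}
V_\pm(u)=\frac1c\sum_{\pm f>0}\mu\,\big|\{t\in\Sigma:W(t)>u\}\big| ,
\label{spline}
\end{equation}
the sum being over charts and orthants. Each term is a piecewise polynomial of degree at most $m-1$, with break points $b_i/a_i>0$. It has a jump exactly when $W$ is constant on $\Sigma$. Moreover ${\cal V}(0)\neq0$, since either $\cos(\pi c/2)>0$ or only one sign occurs. Comparing the last two displays proves (\ref{law}), the formula for $J(0)$, and the unsmoothed limit for $c<1/2$.

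It remains to treat the resonant cells when $c=1/2$ and there are no jumps. Then $m\geq2$, and a chart with $b=\vartheta a$ has $|I|<m$, since otherwise $W\equiv\vartheta$. The condition $X_j\asymp Y_j$ confines $a\cdot j$ to a bounded number of values, all $O(\Lambda)$. By (\ref{cell}) with $\delta=1/2$, each resonant cell contributes $O(\hbar^{1/2}2^{-(n-ca)\cdot j})$. Their total is $O(\hbar^{1/2}\Lambda^{m-2})$, which is negligible.
\end{proof}

As an example in higher dimension, take
\[
f=x_1^2x_2^2x_3^2+x_1^8+x_2^8+x_3^8,\qquad g=x_1+x_2+x_3 .
\]
With $|x_i|=\hbar^{t_i}$, the volume of $\{f<\hbar\}$ is spread uniformly over the triangle $\sum t_i=1/2$, $t_i\geq1/8$. So $c=1/2$ and $m=3$. At almost every point of the triangle $g$ has exponent $\min t_i$. Hence $R(\hbar^\tau)\to(24\tau-20)^2$ for $5/6\le\tau\le7/8$.

Theorems \ref{t1} and \ref{t2} do not cover germs which change sign and have $c\geq1$. As we shall see, these occur only for $k\ge3$. For the same range of $k$, we have not removed the smoothing in (\ref{law}) for general germs with $c\geq1/2$.

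\subsection{Two degrees of freedom}

Now let $d=1$. If ${\bf M}\neq{\bf I}$, then $k=1$. We write $1/\omega$ for the order of vanishing of $f$, and put $\alpha=1/2$ and $x_1=x$.

If ${\bf M}={\bf I}$, then $k=2$, and $dg(0)\neq0$ by (\ref{dg}). The Newton polygon of $f$ is the convex hull of the quadrants $(i_1,i_2)+\mathbb R_+^2$, taken over the monomials $x_1^{i_1}x_2^{i_2}$ in its Taylor series. Let the diagonal meet its boundary at $(\Delta,\Delta)$. Each compact edge determines weights for which its monomials have degree one, and these monomials make up the \emph{edge polynomial}.

We use the following result of Greenblatt (2009, Definition 1.6 and Section 7). There are smooth local coordinates, called \emph{superadapted}, in which the polynomial of every compact edge meeting the diagonal has no real zero of order $\Delta$ or more off the coordinate axes. We work in such coordinates.

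Since $f=O(|x|^3)$, we have $\Delta\geq3/2$. No unbounded edge meets the diagonal. For otherwise $\Delta$ would be an integer and the Taylor series would be divisible by $x_1^2$ or $x_2^2$. Then $\nabla f$ would vanish to infinite order along a curve, contradicting the \L ojasiewicz inequality $|\nabla f|\geq{\rm const}\,|x|^n$ at an isolated critical point of an analytic function. Two cases remain.
\begin{itemize}
\item \emph{Edge case.} The diagonal crosses the interior of a compact edge. We call its weights $\omega\le\alpha$, and assign them to $x_1$ and $x_2$ respectively.
\item \emph{Vertex case.} The point $(\Delta,\Delta)$ is a vertex between two compact edges. We write their weights as $(t_\pm,1/\Delta-t_\pm)$, with $t_-<t_+$.
\end{itemize}

\begin{theorem}\label{t3}
Let $d=1$, and let the fixed point be isolated and degenerate.

(a) If ${\bf M}\neq{\bf I}$, or in the edge case, let $j\le\infty$ be the order of vanishing of $g$ along the $x_1$-axis. Then the length-scale is $\hbar^\lambda$, with $\lambda=1-\min(\alpha,j\omega)$, and the profile is (\ref{profile}). One has $j=1$, and so $\lambda=1-\omega\geq2/3$, unless the $x_1$-axis is tangent to the line $p=p_0$.

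(b) In the vertex case, let $w(t)$ be the least value of $i_1t+i_2(1/\Delta-t)$ over the monomials $x_1^{i_1}x_2^{i_2}$ of $g$. Then for all $s\neq0$ and $1/2<\tau<1$,
\begin{equation}
R(s\hbar^\tau)\to\frac{\big|\{t\in(t_-,t_+):w(t)>1-\tau\}\big|}{t_+-t_-}.
\label{vertex}
\end{equation}
This is a continuous, piecewise linear function of $\tau$, which rises from $0$ to $1$. There is no single length-scale.
\end{theorem}

\begin{proof}
(a) Suppose first that ${\bf M}\neq{\bf I}$. Theorem \ref{t1} applies with $w=j\omega$ and $\omega\le1/3$. The criterion for $j=1$ is (\ref{dg}). We need only check that the profile is not constant when $w\geq1/2$.

In that case $j\geq2$, so ${\bf M}$ fixes the $y$-direction and is a shear with $M_{12}\neq0$. We may take $d'=0$ in (\ref{kernel}). The quadratic part of $\varphi$ is then $(y'-y)^2/2M_{12}$, so $\gamma=1/(2M_{12})\neq0$. This settles $w>1/2$.

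If $w=1/2$, the substitution $v=|x|^j$ turns $G$ into a sum of two integrals of the form
\[
\int_0^\infty e^{i(\beta v^2+\beta'sv)}v^{1/j-1}dv,\qquad\beta\beta'\neq0 .
\]
By van der Corput's lemma, the part with $v>v_0$ is $O(v_0^{1/j-1})$, uniformly in $s$. The rest tends to zero as $s\to\infty$ by the Riemann--Lebesgue lemma. So $|G|$ is not constant.

In the edge case, take $f_0$ to be the edge polynomial, so that $c=1/\Delta<1$. Its zeros off the axes have order less than $\Delta$ by the choice of coordinates. So do those on the axes, because the end points of the edge lie on opposite sides of the diagonal. Thus Theorem \ref{t1} applies. Since $dg(0)\neq0$, we have $w=\min(\alpha,j\omega)$.

One end point $(i_1,i_2)$ of the edge has $i_2>\Delta$, hence $i_2\ge2$, and also $i_1+i_2\geq3$. From $i_1\omega+i_2\alpha=1$ we get $\alpha<1/2$ and $\omega\le1/3$. In particular $w<1/2$, which proves (a).

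(b) Here $\Delta\geq2$ is an integer. Put $c=1/\Delta$; we compute the volumes (\ref{V}). For large $\Omega$, consider the sector
\[
\Omega\,|x_1|^{(c-t_-)/t_-}<|x_2|<\Omega^{-1}|x_1|^{(c-t_+)/t_+}.
\]
In it the vertex monomial $(x_1x_2)^\Delta$ dominates the Taylor series of $f$.

Outside the sector, $\{|f|<\hbar\}$ has area $O(\hbar^c)$, as in Greenblatt (2009). To see this, split the region below the sector into dyadic shells $|x_1|\asymp\varrho^{t_-}$, and rescale with the weights of the corresponding edge. Then $f/\varrho$ is a small perturbation of the edge polynomial. The zeros of this polynomial, including those on $x_2=0$, have order at most $\Delta-1$. By (ii), the area in the shell is
\[
O\big(\varrho^c\min\{1,(\hbar/\varrho)^{1/(\Delta-1)}\}\big),
\]
and the sum over dyadic $\varrho$ is $O(\hbar^c)$. The region above the sector is treated in the same way.

In the sector put $|x_1|=\hbar^t$ and $|x_1x_2|^\Delta=\hbar z$. In each quadrant the area element is $c\,\hbar^c\Lambda\,z^{c-1}dz\,dt$. For fixed $z$, the range of $t$ tends to $(t_-,t_+)$, and $f/\hbar$ tends to a constant multiple of $z$. Except at the finitely many corners of $w(t)$, a single monomial dominates $g$, and $|g|=\hbar^{w(t)+o(1)}$.

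So the exponents in Theorem \ref{t2} are $c=1/\Delta\le1/2$ and $m=2$. Both $V_+(u)$ and $V_-(u)$ are constant multiples of $|\{t\in(t_-,t_+):w(t)>u\}|$.

As $g$ contains a linear term, $w(t)$ is never attained at a power of $x_1x_2$, and $0<w(t)<1/2$. Hence $w$ is piecewise linear with nonzero slopes, and $V_\pm$ have no jumps. The unsmoothed form of Theorem \ref{t2} gives (\ref{vertex}).

Finally, if there were a length-scale $\hbar^\lambda$, the limit (\ref{vertex}) would equal $1$ for all $\tau>\lambda$. This forces $\lambda>1/2$, and by continuity the limit is also $1$ at $\tau=\lambda$. The profile would then be constant, a contradiction.
\end{proof}

The vertex case is not exotic. At the generic bifurcation with repetition number $r=4$ and codimension $K=2$, the normal form of Schomerus (1998) is
\begin{equation}
f=\beta\,x_1^2x_2^2+\beta'(x_1^2+x_2^2)(x_1^2-x_2^2)^2,\qquad\beta\beta'\neq0 .
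\label{quad}
\end{equation}
The scaling argument of Keating \& Prado (2001) keeps only the first term, whose critical points are not isolated. The polygon of (\ref{quad}) has vertices $(6,0)$, $(2,2)$ and $(0,6)$, and its edge polynomials have at most simple zeros off the axes. So the coordinates are superadapted, with $t_-=1/6$ and $t_+=1/3$. For generic orientation $w(t)=\min(t,\frac12-t)$, and (\ref{vertex}) becomes
\begin{equation}
R(s\hbar^\tau)\to
\begin{cases}
0,&1/2<\tau\le3/4,\\
12\tau-9,&3/4\le\tau\le5/6,\\
1,&5/6\le\tau<1 .
\end{cases}
\end{equation}
At the separation $\hbar^{3/4}$ given by the BKP rule, the normalized correlation already tends to zero.

Table 1 collects the results for the bifurcations considered by BKP. Apart from the case just discussed, our $\alpha$ and $\omega$ are the scar exponents of Keating \& Prado (2001).

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
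$r$&$K$&germ&$1-\alpha$ (BKP)&$\lambda$\\ \hline
$1$&any&$x^{K+2}$&$1/2$&$(K+1)/(K+2)$\\
$2$&$1$&$x^4$&$1/2$&$3/4$\\
$2$&$2$&$x^6$&$1/2$&$5/6$\\
$3$&$1$&$\rpart\,(x_1+ix_2)^3$&$2/3$&$2/3$\\
$3$&$2$&$|x|^4$&$3/4$&$3/4$\\
$4$&$2$&(\ref{quad})&$3/4$&the interval $[3/4,5/6]$\\
$5$&$2$&$\rpart\,(x_1+ix_2)^5$&$4/5$&$4/5$\\
$\ge2K+2$&any&$|x|^{2K+2}$&$\frac{2K+1}{2K+2}$&$\frac{2K+1}{2K+2}$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Length-scale exponents for generic orientation. When $r=2K+2$ the last germ also contains a generic multiple of $\rpart\,(x_1+ix_2)^r$, which does not change $\lambda$.}
\end{table}

By (\ref{main}), the BKP rule is correct exactly when there is a single scale and $j\omega\geq\alpha$. This is automatic if $\alpha=\omega$. It also holds when $k=1$ and the generating function is symmetric, $\varphi(y',y)=\varphi(y,y')$, for then $g=f'/2$.

In general it fails, because the canonical transformation to normal form does not preserve translations in $y$. The physical momentum usually has a component along the widest direction of the scar, and this component is the first to dephase. A related observation, about correlations in an external parameter, was made by Keating \emph{et al.} (2005).

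\section{Perturbed cat maps}

We now apply these results to the maps studied by BKP, whose quantization is due to Bas\'ilio de Matos \& Ozorio de Almeida (1995). With $\hbar=1/(2\pi N)$, the propagator is
\begin{equation}
U_{Q_2,Q_1}=\frac1{\sqrt{iN}}\exp\left[\frac{2\pi i}N(Q_1^2-Q_1Q_2+Q_2^2)+\frac{iN\kappa}{2\pi}\sin\left(\frac{2\pi Q_1}N+\frac{\pi\nu}2\right)\right].
\end{equation}
Up to a constant factor, the quantity they computed is ${\cal T}(L)=\sum_{Q=1}^NU_{Q+L,Q}$. Here $L$ is an integer, and the separation is $l=L/N$.

Let $\chi$ be a smooth function of compact support whose integer translates sum to one. Poisson summation gives
\begin{equation}
{\cal T}(L)=\sqrt{N/i}\,\sum_{n\in\mathbb Z}\int\chi(q)\,e^{2\pi iN[S_n(q)+lq+l^2]}\,dq ,
\label{poisson}
\end{equation}
where
\[
S_n(q)=q^2-nq+\frac\kappa{4\pi^2}\sin\left(2\pi q+\frac{\pi\nu}2\right).
\]
Terms without stationary points contribute $O(N^{-\infty})$ in total. Shifting $q$ by $1$ shifts $n$ by $2$, so the fixed points are the real solutions of $S_n'(q)=0$ with $n=0,1$, each counted with weight one.

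Near a degenerate fixed point $q_*$, the integral is of the form (\ref{J}), with $x=q-q_*$, $g=x$, $g_2=1$ and $p_0=q_*$. Thus $j=1$ at every bifurcation of a fixed point in this family, and $\lambda=1-\omega$. The BKP rule gives $1/2$ for all of them.

\subsection{Sine perturbation $\nu=0$}

At a tangent bifurcation, $\kappa\sin2\pi q_*=2$ with $\kappa>2$. BKP locate the first at $\kappa\approx5.943$. Put
\[
\beta=\pi S_n'''(q_*)=-2\pi^2\kappa\cos2\pi q_*\neq0 .
\]
Theorem \ref{t1} shows that, uniformly for $l=O(N^{-2/3})$, the envelope of the contribution from $q_*$ is
\begin{equation}
R=\frac{\Ai\big(2\pi\beta^{-1/3}N^{2/3}l\big)}{\Ai(0)}+o(1),
\end{equation}
with the real cube root. The correlations therefore extend over $N^{1/3}$ lattice sites, rather than $N^{1/2}$. The reason is visible in (\ref{poisson}): the separation enters the phase as the unfolding parameter of the fold.

\subsection{Cosine perturbation $\nu=1$}

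At $\kappa=2$ we have $S_n''=2-2\cos2\pi q\geq0$, so there are just two fixed points. The one at $q=1/2$ is nondegenerate and contributes $O(1)$ to ${\cal T}$. At the other, $q=0$,
\[
S_0(q)=\frac1{2\pi^2}+\frac{\pi^2}3q^4+O(q^6).
\]
Theorem \ref{t1} now describes the whole sum. Uniformly for bounded $s=L/N^{1/4}$,
\begin{equation}
{\cal T}(L)=N^{1/4}e^{iN/\pi-i\pi/4}\left[\int_{-\infty}^\infty e^{2\pi i(\pi^2x^4/3+sx)}dx+o(1)\right].
\end{equation}
The profile is a section of the Pearcey integral, on the scale $l\sim N^{-3/4}$.

One can check directly that the peak has decayed by the time $l\asymp N^{-1/2}$. For $|q|\le\epsilon|l|^{1/3}$, with $\epsilon$ small, $S_0'+l$ is monotone and has modulus at least $|l|/2$. This range contributes $O(1/(N|l|))$ to the integral in (\ref{poisson}). In the rest of a neighbourhood of $0$ we have $S_0''\gtrsim|l|^{2/3}$, and van der Corput's lemma gives $O(N^{-1/2}|l|^{-1/3})$. Hence ${\cal T}(L)=O(N^{1/6})$, and
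\[
{\cal T}(L)/{\cal T}(0)=O(N^{-1/12})\qquad\mbox{for }L\asymp N^{1/2}.
\]

\section*{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Arnold, V.I., Gusein-Zade, S.M. \& Varchenko, A.N. 1988 \emph{Singularities of Differentiable Maps}, vol.~II. Birkh\"auser.

Atiyah, M.F. 1970 Resolution of singularities and division of distributions. \emph{Comm. Pure Appl. Math.} {\bf 23}, 145--150.

B\"acker, A., Keating, J.P. \& Prado, S.D. 2002 Orbit bifurcations and wavefunction autocorrelations. arXiv:nlin/0204006 (BKP).

Bas\'ilio de Matos, M. \& Ozorio de Almeida, A.M. 1995 Quantization of Anosov maps. \emph{Ann. Phys.} {\bf 237}, 46--65.

Berry, M.V. 1977 Regular and irregular semiclassical wavefunctions. \emph{J. Phys.} A {\bf 10}, 2083--2091.

Berry, M.V. 1989 Quantum scars of classical closed orbits in phase space. \emph{Proc. R. Soc. Lond.} A {\bf 423}, 219--231.

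Bogomolny, E.B. 1988 Smoothed wavefunctions of chaotic quantum systems. \emph{Physica} D {\bf 31}, 169--189.

Bogomolny, E.B. 1992 Semiclassical quantization of multidimensional systems. \emph{Nonlinearity} {\bf 5}, 805--866.

Boucksom, S. \& Jonsson, M. 2017 Tropical and non-Archimedean limits of degenerating families of volume forms. \emph{J. \'Ec. polytech. Math.} {\bf 4}, 87--139.

Carbery, A., Christ, M. \& Wright, J. 1999 Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} {\bf 12}, 981--1015.

Chambert-Loir, A. \& Tschinkel, Yu. 2010 Igusa integrals and volume asymptotics in analytic and adelic geometry. \emph{Confluentes Math.} {\bf 2}, 351--429.

Duistermaat, J.J. 1974 Oscillatory integrals, Lagrange immersions and unfolding of singularities. \emph{Comm. Pure Appl. Math.} {\bf 27}, 207--281.

Greenblatt, M. 2009 The asymptotic behavior of degenerate oscillatory integrals in two dimensions. \emph{J. Funct. Anal.} {\bf 257}, 1759--1798 (arXiv:0809.0483).

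Heller, E.J. 1984 Bound-state eigenfunctions of classically chaotic Hamiltonian systems: scars of periodic orbits. \emph{Phys. Rev. Lett.} {\bf 53}, 1515--1518.

Hironaka, H. 1964 Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. Math.} {\bf 79}, 109--326.

H\"ormander, L. 1983 \emph{The Analysis of Linear Partial Differential Operators}, vol.~I. Springer.

Ikromov, I.A. \& M\"uller, D. 2011 Uniform estimates for the Fourier transform of surface carried measures in $\mathbb R^3$ and an application to Fourier restriction. \emph{J. Fourier Anal. Appl.} {\bf 17}, 1292--1332.

Keating, J.P. \& Prado, S.D. 2001 Orbit bifurcations and the scarring of wave functions. \emph{Proc. R. Soc. Lond.} A {\bf 457}, 1855--1872.

Keating, J.P., Prado, S.D. \& Sieber, M. 2005 Universal quantum signature of mixed dynamics in antidot lattices. arXiv:cond-mat/0509219.

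Li, B. \& Rouben, D.C. 2001 Correlations of chaotic eigenfunctions: a semiclassical analysis. \emph{J. Phys.} A {\bf 34}, 7381--7391.

Ozorio de Almeida, A.M. \& Hannay, J.H. 1987 Resonant periodic orbits and the semiclassical energy spectrum. \emph{J. Phys.} A {\bf 20}, 5873--5883.

Schomerus, H. 1998 Periodic orbits near bifurcations of codimension two: classical mechanics, semiclassics and Stokes transitions. \emph{J. Phys.} A {\bf 31}, 4167--4196.

Stein, E.M. 1993 \emph{Harmonic Analysis}. Princeton University Press.

Varchenko, A.N. 1976 Newton polyhedra and estimation of oscillating integrals. \emph{Funct. Anal. Appl.} {\bf 10}, 175--196.

Zworski, M. 2012 \emph{Semiclassical Analysis}. American Mathematical Society.

\endgroup

\end{document}
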